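\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\renewcommand\tilde{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{An Integral Obstruction to Ellipticity and Quasiregular Ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed manifold which is quasiregularly elliptic, or elliptic in the sense of Gromov, has a finite cover in which the cup product of a basis of the first integral cohomology group is indivisible. Whether torsion can obstruct either property was open unless the fundamental group has maximal rank. As a corollary, for $3\le k\le d-2$ there are $d$-manifolds that have neither property, although they share their fundamental group and the real cohomology of all their finite covers with $T^k\times S^{d-k}$. We also extend the cohomological bound of Prywes to unitary local systems. In dimension five we show that these obstructions are sharp, and classify the closed elliptic manifolds whose virtual first Betti number is at least two.
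\end{abstract}
\maketitle

\section{Introduction}
Throughout, $M$ denotes a closed, connected, oriented Riemannian manifold of dimension $d\ge 2$. It is \textit{quasiregularly elliptic} if there is a nonconstant continuous map $f\in W^{1,d}_{\text{loc}}(\bb R^d,M)$ with $\|Df\|^d\le KJ_f$ almost everywhere, for some $K\ge1$. Following Gromov \cite[2.41]{gromov}, it is \textit{elliptic} if there is a Lipschitz map $f\colon\bb R^d\to M$ with
\begin{align*}
\limsup_{R\to\infty}R^{-d}\int_{B(0,R)}J_f>0.
\end{align*}
Neither property changes on passing to a finite cover. Our main theorem is the following.

\begin{theorem}\label{mainthm}
If $M$ is elliptic or quasiregularly elliptic, then $M$ has a finite cover $N$ with $\pi_1(N)\cong\bb Z^k$ whose classifying map $N\to T^k$ induces a surjection $H_k(N;\bb Z)\to H_k(T^k;\bb Z)$.
\end{theorem}

Equivalently, the product of a basis of $H^1(N;\bb Z)$ is indivisible in $H^k(N;\bb Z)$ modulo torsion.

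Two general restrictions on these manifolds were known. The fundamental group is virtually $\bb Z^k$, with $k\le d$ and $k\ne d-1$, by Manin and Prywes \cite{maninprywes}. The ring $H^*(M;\bb R)$ embeds in $\bigwedge^*\bb R^d$. This refinement of the bound of Prywes \cite{prywes} is due to Heikkil\"a and Pankka \cite{heikkilapankka} in the quasiregular case and to Berdnikov, Guth and Manin \cite{bgm} in the Lipschitz case. According to \cite{maninprywes}, the one known obstruction that does not follow from these two is Gromov's theorem that an elliptic manifold with $k=d$ is aspherical \cite[2.45]{gromov}. That theorem detects torsion. Manin and Prywes suggest that maximal rank is what makes this possible. In support, they show that $(T^k\times S^{d-k})\#\Sigma$ is elliptic for $1\le k\le d-2$ and every simply connected rational homology sphere $\Sigma$.

This leaves the question of whether torsion can be an obstruction when $k<d$. Theorem \ref{mainthm} shows that it can.

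\begin{corollary}\label{examples}
Let $3\le k\le d-2$. There is a closed $d$-manifold $M$ with $\pi_1(M)\cong\bb Z^k$ that is neither elliptic nor quasiregularly elliptic, although its universal cover has the rational homology of $S^{d-k}$ and each of its finite covers has the real cohomology ring of $T^k\times S^{d-k}$.
\end{corollary}
\begin{proof}
Put $m=d-k$. Form $X$ by attaching a $3$-cell to the $2$-skeleton of $T^3$ along twice the usual attaching map. There is a map $X\to T^3$ that is the identity on the $2$-skeleton and has degree $2$ on the $3$-cell. Replacing the $3$-handle of $T^3\times D^{m+1}$ gives an oriented $(m+4)$-manifold $W\simeq X$. The new attaching sphere embeds with trivial normal bundle, because it lies in a stably parallelizable manifold of dimension at least $5$. The dual handles have index at least $3$, so $M=\partial W\times T^{k-3}$ has fundamental group $\bb Z^k$.

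The classifying map of $M$ factors through $X\times T^{k-3}\to T^k$, which has degree $2$ on the top cell. In every finite cover, the image of $H_k$ therefore consists of even classes. By Theorem \ref{mainthm}, $M$ has neither property.

The lift $\tilde X\to\bb R^3$ is an isomorphism on rational cellular chains. Thus $\tilde W$ is rationally acyclic and $H_j(\tilde W,\partial\tilde W;\bb Q)\cong H_c^{m+4-j}(\bb R^3;\bb Q)$. Hence $\tilde M$ has the rational homology of $S^m$, with trivial deck action. The real spectral sequence of $\partial W\to T^3$ degenerates: for degree reasons if $m\ge3$, and because the generator of the fiber has square zero if $m=2$. So $H^*(\partial W;\bb R)$ is free over $H^*(T^3;\bb R)$ on $1$ and a class of degree $m$, whose square vanishes after completing the square. Comparing spectral sequences shows that passing to a finite cover of $M$ does not change the real cohomology.
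\end{proof}

The range of $k$ is the natural one, since the conclusion of Theorem \ref{mainthm} is automatic for $k\le2$. The proof of Theorem \ref{mainthm} uses a twisted form of the cohomological bound. For a character $\chi\colon\pi_1(M)\to U(1)$, let $H^l_\chi(M)$ be the cohomology with coefficients in the corresponding flat line bundle.

\begin{theorem}\label{twisted}
If $M$ is elliptic or quasiregularly elliptic and $\pi_1(M)\cong\bb Z^k$ with $k\ge1$, then the graded algebra $\bigoplus_\chi H^*_\chi(M)$ embeds in $\bigwedge^*\bb C^d$. In particular, $\sum_\chi\dim H^l_\chi(M)\le\binom dl$.
\end{theorem}

Closed elliptic manifolds are classified in dimension at most four; see \cite{maninprywes}. In dimension five, the case of a finite fundamental group follows from \cite{bgm}, because simply connected $5$-manifolds are formal. We show that Theorems \ref{mainthm} and \ref{twisted} give the complete answer in ranks two and three.

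\begin{theorem}\label{dimfive}
Let $d=5$ and suppose that some finite cover of $M$ has first Betti number at least $2$. Then $M$ is elliptic if and only if it has a finite cover $N$ such that either $N$ is homotopy equivalent to $T^5$, or $\pi_1(N)\cong\bb Z^k$ with $k\in\{2,3\}$ and
\begin{enumerate}
\item[\textnormal{(i)}] $\dim H^l_\chi(N)=\dim H^l_\chi(T^k\times S^{5-k})$ for all $l$ and all unitary characters $\chi$;
\item[\textnormal{(ii)}] $H_k(N;\bb Z)\to H_k(T^k;\bb Z)$ is surjective.
\end{enumerate}
\end{theorem}

Corollary \ref{examples} shows that (ii) cannot be dropped. Condition (i) allows very large universal covers. For example, let $W$ be an oriented $6$-dimensional handlebody modeled on $(T^2\vee S^2)\cup_Pe^3$, where $P\in\bb Z[\bb Z^2]$ has no zero on the unit torus. Then $W$ has the unitary cohomology of $T^2$, so $\partial W$ satisfies (i) by duality and is elliptic. For $P=3-t_1$ its universal cover has infinite second Betti number. We do not treat rank one, and we do not claim that (i) and (ii) suffice for quasiregular ellipticity.

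The proofs run as follows. We use the rescaling method of \cite{prywes}: pull back Poincar\'e dual forms, normalize by the degree on a large ball, and pass to a limit in which cohomological identities hold pointwise. Since the domain is simply connected, twisted forms pull back to ordinary ones, and this gives Theorem \ref{twisted}.

The new step is to extract an integer from the limit. The classes of degree one rescale to the differential of a map into $\bb R^k$. Blow-downs of this kind were used by Le Donne and Pankka \cite{ledonnepankka} for maps of bounded length distortion. The reverse H\"older inequality of \cite{prywes} makes the convergence uniform and the limit differentiable almost everywhere. Near a point of rank $k$ we therefore find $k$-discs in $\tilde M$ that have controlled area and cover larger and larger balls of $\bb R^k$ with degree exactly one. They converge to an infinite cycle with integral periods. Theorem \ref{twisted} forces these periods to be periodic under the deck group, and the Artin--Rees lemma turns the cycle into a closed one in a finite cover.

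For the sufficiency in Theorem \ref{dimfive}, we try to map $T^k\times S^{5-k}$ to $N$ and meet an obstruction in every period cell. Condition (i) makes this obstruction exponentially distorted, as in a Baumslag--Solitar group. The obstructions of many cells can then be collected and carried to infinity along a sparse tree of thin tubes. The use of self-maps across many scales follows \cite{bgm}. The tubes are kept Lipschitz by a corrugation in the spirit of Nash and Kuiper \cite{nash,kuiper}.

Section \ref{forms} collects the facts we need about twisted forms and quasiregular maps. Section \ref{rescale} carries out the rescaling and proves Theorem \ref{twisted}, and Section \ref{mainproof} proves Theorem \ref{mainthm}. Section \ref{construction} constructs Lipschitz maps, and Section \ref{fiveproof} applies the construction to prove Theorem \ref{dimfive}.

\section{Twisted Forms and Higher Integrability}\label{forms}
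In Sections \ref{forms}--\ref{mainproof} we assume that $\pi_1(M)=\Gamma=\bb Z^k$ with $k\ge1$. By \cite{maninprywes}, this case suffices for Theorem \ref{mainthm}. We write $\Lambda=\bb Z[\Gamma]$, and we fix a smooth $\Gamma$-equivariant map $h\colon\tilde M\to\bb R^k$. The map $h$ is proper, and $dh_1,\dots,dh_k$ descend to a basis of $H^1(M;\bb R)$. All characters are unitary.

The group $H^l_\chi(M)$ is computed by the smooth complex forms $\alpha$ on $\tilde M$ with $g^*\alpha=\chi(g)\alpha$ for all $g\in\Gamma$. Such forms are bounded, and the wedge product multiplies the characters. By Poincar\'e duality the pairing
\begin{align}\label{duality}
H^l_\chi(M)\times H^{d-l}_{\bar\chi}(M)\to H^d(M;\bb C)\cong\bb C
\end{align}
is perfect. For $\chi\ne1$ we have $H^0_\chi=H^1_\chi=0$, and so $H^{d-1}_\chi=H^d_\chi=0$.

We take the following from \cite[Sections 2 and 3]{prywes}. Part (ii) is deduced there from results of Bonk and Heinonen \cite{bonkheinonen} and Rickman \cite{rickman}.

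\begin{theorem}\label{known}
Suppose that $H^l(M;\bb R)\ne0$ for some $1\le l\le d-1$. Let $f\colon\bb R^d\to M$ be nonconstant and quasiregular, and put $A(B)=\int_BJ_f$. There are constants $p>1$ and $C$ with the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] Every ball $B$ satisfies $\bigl(|B|^{-1}\int_{\frac12B}J_f^p\bigr)^{1/p}\le C|B|^{-1}A(B)$.
\item[\textnormal{(ii)}] There are balls $B_n$ with $A(B_n)\to\infty$ and $A(B_n)\le CA(\frac12B_n)$.
\end{enumerate}
\end{theorem}

This lets us treat the two kinds of ellipticity together. From now on $B=B(0,1)$.

\begin{prop}\label{sequence}
If $M$ is elliptic or quasiregularly elliptic, then there are $q>d$, numbers $R_n\to\infty$ and smooth maps $f_n\colon\bar B\to M$ such that
\begin{align*}
\|Df_n\|_{L^q(B)}\le CR_n\quad\text{and}\quad\liminf_{n\to\infty}R_n^{-d}\int_BJ_{f_n}>0.
\end{align*}
\end{prop}
\begin{proof}
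In the elliptic case take $f_n(x)=f(R_nx)$ for suitable radii. In the quasiregular case write $B_n=B(a_n,r_n)$ and take $f_n(x)=f(a_n+r_nx/2)$, $R_n=A(\frac12B_n)^{1/d}$ and $q=pd$. The estimates follow from Theorem \ref{known} and the distortion inequality. Since $q>d$, smooth maps are dense in $W^{1,q}(B,M)$, so we may replace the $f_n$ by smooth maps.
\end{proof}

We lift each $f_n$ to $\tilde M$ and keep the same name.

\section{Rescaling of Twisted Forms}\label{rescale}
For a twisted $l$-form $\alpha$, put $T_n\alpha=R_n^{-l}f_n^*\alpha$. As $\alpha$ is bounded, the sequence $T_n\alpha$ is bounded in $L^{q/l}(B)$. The next lemma is the argument of \cite{prywes,heikkilapankka} with twisted coefficients.

\begin{lemma}\label{limit}
Let $\cc X$ be a countable group of characters and let $\cc H=\bigoplus_{\chi\in\cc X}H^*_\chi(M)$. Along a subsequence, $T_n\alpha$ converges weakly to a form $\rho[\alpha]$ for every closed $\alpha$ with character in $\cc X$. For all $x$ in a set of positive measure, evaluation at $x$ gives an injective homomorphism of graded algebras $\rho_x\colon\cc H\to\bigwedge^*\bb C^d$.
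\end{lemma}
\begin{proof}
Choose a subsequence along which $T_n\alpha$ converges weakly for the representatives of a countable basis of $\cc H$. For an exact form we have $T_n(d\tau)=R_n^{-1}d(T_n\tau)$, which tends to $0$ as a distribution. So $\rho$ is well defined and linear.

Let $\alpha$ and $\beta$ be closed, of degrees $l,l'\ge1$ with $l+l'\le d$. By the Sobolev--Poincar\'e inequality for forms \cite{iwanieclutoborski}, $T_n\alpha=du_n$ with $u_n$ bounded in $W^{1,q/l}(B)$. Along a further subsequence $u_n\to u$ strongly in $L^{q/l}$, and $du=\rho[\alpha]$. Since $(l+l')/q<1$, every test form $\phi$ satisfies
\begin{align*}
\int\phi\wedge T_n\alpha\wedge T_n\beta=\pm\int d\phi\wedge u_n\wedge T_n\beta\longrightarrow\pm\int d\phi\wedge u\wedge\rho[\beta]=\int\phi\wedge\rho[\alpha]\wedge\rho[\beta].
\end{align*}
Thus $\rho$ is multiplicative. Only countably many identities are involved, so $\rho_x$ is a homomorphism for almost every $x$.

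By Proposition \ref{sequence}, $\int_B\rho[\vol]>0$. Hence $\rho_x[\vol]\ne0$ on a set of positive measure. Let $a=\sum a_\chi\in\cc H$ have degree $l$, with $a_\chi\ne0$ for some $\chi$. By \eqref{duality} there is $a'\in H^{d-l}_{\bar\chi}$ with $a_\chi a'=[\vol]$. The other terms of $aa'$ lie in top-degree groups with nontrivial character, so they vanish. Therefore $aa'=[\vol]$ and $\rho_x(a)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Lemma \ref{limit} gives $\dim\cc H\le2^d$ for every $\cc X$. So only finitely many characters have nonzero cohomology, and we may apply the lemma to the group that they generate.
\end{proof}

The second use of the limit is to find discs of degree one.

\begin{lemma}\label{discs}
There are $c>0$, points $y_n\in\bb R^k$ and, along a subsequence, smooth maps $\varphi_n$ from a closed oriented $k$-disc $E$ to $\tilde M$ such that
\begin{enumerate}
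\item[\textnormal{(i)}] the $k$-dimensional area of $\varphi_n$ is at most $CR_n^k$;
\item[\textnormal{(ii)}] $h\varphi_n(\partial E)$ misses the ball $B(y_n,2cR_n)$, and $h\varphi_n$ has degree $1$ over that ball.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $h^n=(hf_n-hf_n(0))/R_n$ are bounded in $W^{1,q}(B,\bb R^k)$. As $q>d$, a subsequence converges uniformly to a map $h^\infty\in W^{1,q}$, which is differentiable almost everywhere. Moreover $dh^\infty_i=\rho[dh_i]$. By Lemma \ref{limit} there is a point $x_0$ at which $h^\infty$ is differentiable with derivative of rank $k$. Let $V$ be a $k$-plane on which this derivative is invertible, oriented so that its determinant is positive.

Let $E$ be the disc of radius $r$ about the origin in $V$. Fix $r$ and $\epsilon$ so small that, for $x\in x_0+V^\perp$ with $|x-x_0|\le\epsilon r$, the map $v\mapsto h^\infty(x+v)$ differs on $E$ from $v\mapsto h^\infty(x_0)+Dh^\infty(x_0)v$ by less than a quarter of $\min_{\partial E}|Dh^\infty(x_0)v|$. By uniform convergence, there is $c>0$ such that for large $n$ and all these $x$ the map $v\mapsto h^n(x+v)$ has degree $1$ over $B(h^\infty(x_0),2c)$, and its boundary values avoid that ball. By Fubini's theorem we can choose $x=x_n$ so that $\int_{x_n+E}\|Df_n\|^k\le CR_n^k$. Put $\varphi_n(v)=f_n(x_n+v)$.
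\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}
Triangulate $M$ and let $(C^*,\delta)$ be the complex of finitely supported integral simplicial cochains on $\tilde M$. It consists of finitely generated free $\Lambda$-modules. Let $e\in C^k$ be a cocycle representing the pullback under $h$ of the generator of $H^k_c(\bb R^k;\bb Z)$.

Suppose that $\Gamma'\subset\Gamma$ has finite index. A $\Gamma'$-invariant homomorphism $z\colon C^k\to\bb Z$ that vanishes on coboundaries is the same thing as an integral $k$-cycle in $\tilde M/\Gamma'$. The image of this cycle in $H_k(\bb R^k/\Gamma')$ is $z(e)$ times the fundamental class. We must therefore find such a $z$ with $z(e)=1$.

\begin{lemma}\label{cycle}
There is a homomorphism $z\colon C^k\to\bb R$ that vanishes on coboundaries, is integral on cocycles, and satisfies $z(e)=1$ and
\begin{align}\label{average}
\sum_{|g|\le r}|z(ga)|\le C(a)r^k\quad\text{for all }a\in C^k\text{ and }r\ge1.
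\end{align}
\end{lemma}
\begin{proof}
Let $W$ be Whitney's chain map from $C^*$ to smooth compactly supported forms \cite[Chapter IV]{whitney}. It is equivariant, it induces the de Rham isomorphism, and the form attached to a simplex is supported in its star. Put $z_n(a)=\int_E\varphi_n^*W(a)$, and let $w_n(g)=\sum_a|z_n(ga)|$, where $a$ runs over a $\Lambda$-basis of $C^k$. The supports of the translates have bounded overlap, so $\sum_gw_n(g)\le CR_n^k$ by Lemma \ref{discs}(i).

By the weak type estimate for the maximal function on $\bb Z^k$, there are $g_n\in\Gamma\cap B(y_n,cR_n)$ with
\begin{align*}
\sum_{|g|\le r}w_n(g_n+g)\le Cr^k\quad\text{for all }r\ge1,
\end{align*}
where $C$ does not depend on $n$. Along a subsequence, $z(a)=\lim z_n(g_na)$ exists for every $a$, and \eqref{average} holds.

The $g_n$-translate of any fixed compact set misses $\varphi_n(\partial E)$ when $n$ is large. So $\varphi_n$ is an integral cycle relative to the complement of that translate. It follows that, for large $n$, the number $z_n(g_na)$ is zero if $a$ is a coboundary and an integer if $a$ is a cocycle. For $a=e$ it is the degree in Lemma \ref{discs}(ii).
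\end{proof}

\begin{lemma}\label{periodic}
The restriction of $z$ to cocycles is invariant under a subgroup $\Gamma'$ of finite index.
\end{lemma}
\begin{proof}
By Theorem \ref{twisted}, the complex $C^*\otimes_\Lambda\bb C_\chi$ is acyclic for all but finitely many characters $\chi$. When it is acyclic, Nakayama's lemma shows that the localization of $C^*$ at the kernel of $\chi\colon\Lambda\to\bb C$ is acyclic. Then some element of the annihilator of $H^k(C^*)$ does not vanish at $\chi$. Thus this annihilator has finitely many common zeros on the unit torus.

Let $a$ be a cocycle and put $u(g)=z(ga)$. By \eqref{average}, $u$ has polynomial growth, and it is killed by the annihilator. Its Fourier transform is therefore a distribution with finite support. So $u$ is a finite sum of unitary characters multiplied by polynomials.

The translates of $u$ span a finite dimensional space on which $\Gamma$ acts with eigenvalues of modulus one. They take integer values, so they generate an invariant lattice in this space. By Kronecker's theorem the eigenvalues are roots of unity. Hence $u$ is a polynomial on each coset of a subgroup of finite index, and \eqref{average} forces these polynomials to be constant. The cocycles form a finitely generated $\Lambda$-module, so one subgroup works for all $a$.
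\end{proof}

We can now finish the proof. Average the translates $a\mapsto z(ga)$ over $g\in\Gamma'$, with weights proportional to $(1-|g|/r)_+$. By \eqref{average} the averages are bounded on each cochain, and they are $\Gamma'$-invariant up to an error $O(1/r)$. A limit as $r\to\infty$ is a $\Gamma'$-invariant homomorphism $z'\colon C^k\to\bb R$ that agrees with $z$ on cocycles. These conditions form a system of linear equations over $\bb Q$ in finitely many unknowns. We may therefore take $z'$ to have values in $\frac1s\bb Z$ for some integer $s\ge1$.

The reduction of $z'$ modulo $\bb Z$ vanishes on cocycles. So it equals $\ell\circ\delta$ for a homomorphism $\ell\colon\delta C^k\to\bb Q/\bb Z$. Let $I\subset\Lambda$ be the ideal generated by $s$ and the elements $g-1$ with $g\in\Gamma'$. Then $\ell$ vanishes on $I\delta C^k$. By the Artin--Rees lemma,
\begin{align*}
\delta C^k\cap I^tC^{k+1}\subset I\delta C^k
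\end{align*}
for some $t$. Since $\bb Q/\bb Z$ is injective, $\ell$ extends to a homomorphism on $C^{k+1}$ that vanishes on $I^tC^{k+1}$. The ring $\Lambda/I^t$ is finite, so this extension is invariant under a subgroup $\Gamma''\subset\Gamma'$ of finite index. Lift it to a $\Gamma''$-invariant homomorphism $\ell'\colon C^{k+1}\to\bb Q$.

Now $z'-\ell'\circ\delta$ is integer valued and $\Gamma''$-invariant, and it agrees with $z$ on cocycles. In particular it vanishes on coboundaries and takes the value $1$ on $e$. The cover $N=\tilde M/\Gamma''$ is the one required in Theorem \ref{mainthm}.\qed

\section{Construction of Lipschitz Maps}\label{construction}
Let $d=k+m$ with $k\ge1$ and $m\ge2$. Finite complexes carry their length metrics. Maps and homotopies between them can be made Lipschitz, relative to subcomplexes on which they already are.

Let $Y$ be a finite complex of dimension at most $d-2$, with Lipschitz maps $\iota\colon T^k\to Y$ and $j\colon Y\to M$. A class $\xi\in\pi_{m-1}(\Map(T^k,Y),\iota)$ is represented by a map $G\colon T^k\times S^{m-1}\to Y$. A \textit{filling} of $\xi$ is an extension $\beta\colon T^k\times D^m\to M$ of $jG$. Its \textit{degree} is the degree of the resulting map $Y\cup_G(T^k\times D^m)\to M$, which equals $\int J_\beta/\vol(M)$ when $\beta$ is Lipschitz. The degree is unchanged by homotopies of $G$ and is additive under concatenation.

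\begin{prop}\label{criterion}
There is a constant $C_0=C_0(k,m)$ with the following property. Let $\mu\colon Y\to Y$ be $L$-Lipschitz, where $L\ge1$, and let $\mu\iota=\iota$. Suppose that $\xi$ has a filling of nonzero degree, and that $\mu_*\xi=\lambda^m\xi$ for an integer $\lambda>(C_0L)^{2k}$. Then $M$ is elliptic.
\end{prop}

Let $S=[-1,1]^{m-1}/\partial$, with the quotient metric and base point $*$, and let $X=\bb R^k\times S$. We regard $\iota$ as a periodic map on $\bb R^k$. A Lipschitz map $X\to X$ has \textit{ratio} $b$ if it sends $(p,*)$ to $(bp,*)$. A \textit{tube of slope} $a$ is a Lipschitz map $G\colon X\to Y$ with $G(p,*)=\iota(ap)$. Homotopies of such maps are required to be Lipschitz and to preserve the ratio or slope.

\begin{lemma}\label{coil}
There is $C_1=C_1(k,m)\ge2$ such that the following holds for every integer $\kappa\ge1$, with $b=\kappa^{2k}$. There is a map $\Psi\colon X\to X$ of ratio $b$, homotopic to $\Sigma(p,w)=(bp,w)$, such that every tube $G$ of slope $a$ satisfies
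\begin{align*}
\Lip(G\Psi)\le C_1\max\{(b/\kappa)\Lip G,\ ab\Lip\iota\}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\eta\colon\bb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $u\in\bb R$ and $v\in\bb R^{m-1}$ put
\begin{align*}
\zeta(u,v)=\eta(v_1-3\sin u)\prod_{i\ge2}\eta(v_i),\qquad U(u,v)=\frac1{1-\bar\zeta(v)}\int_0^u(1-\zeta(t,v))\,dt,
\end{align*}
where $\bar\zeta(v)$ is the mean of $\zeta(\cdot,v)$ over a period. This mean is bounded away from $1$. The function $U-u$ is smooth and periodic in $u$, and it vanishes when $\max|v_i|\ge5$. Also, $\partial_uU=0$ wherever $\zeta=1$.

For $1\le i\le k$ define $\Psi_i\colon X\to X$ by
\begin{align*}
p_i\mapsto\kappa U(\kappa p_i,5w),\qquad p_l\mapsto\kappa^2p_l\quad(l\ne i),\qquad w\mapsto5w-3\sin(\kappa p_i)e_1,
\end{align*}
where points outside the open cube are read as $*$. This map has ratio $\kappa^2$ and is $C\kappa^2$-Lipschitz. Linear interpolation of the formulas is a homotopy to $(p,w)\mapsto(\kappa^2p,w)$, because $(1+4t)w-3t\sin(\kappa p_i)e_1$ stays outside the open cube when $w$ is on its boundary. At a point whose image is not in $\bb R^k\times\{*\}$ we have $\zeta(\kappa p_i,5w)=1$. There the derivatives of $\Psi_i$ with respect to $p_i$ and $w$ are at most $C\kappa$, while $D\Psi_i(\partial_{p_l})=\kappa^2\partial_{p_l}$ for $l\ne i$.

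Let $\Psi=\Psi_k\cdots\Psi_1$, and let $O$ be the open set of points that $\Psi$ does not send to $\bb R^k\times\{*\}$. At a point of $O$, the derivative bounds above apply to all $k$ factors. The vector $\partial_{p_i}$ keeps its direction until the $i$-th factor, where it is stretched by at most $C\kappa$. A vector tangent to $S$ is stretched by at most $C\kappa$ in the first factor. Hence $\|D\Psi\|\le Cb/\kappa$ on $O$.

Outside $O$, the map $G\Psi$ agrees with $\iota(a\Psi')$, where $\Psi'$ is the $\bb R^k$-component of $\Psi$ and is $Cb$-Lipschitz. The estimate follows by cutting a geodesic at its first and last points outside $O$.
\end{proof}

Put $C_0=3C_1$ and $\kappa=\lceil2C_1L\rceil$, so that $4L\le b<\lambda$. For each integer $a$ fix a based Lipschitz map $\Delta_a\colon S\to S$ of degree $a$, with $\Delta_0$ constant and $\Delta_1$ the identity. Let $\Delta\colon S\to S$ be a rescaled copy of $\Delta_{\lambda^m}$ on the corner subcube of relative side $1/b$, and constant elsewhere. Put $D(p,w)=(bp,\Delta w)$. Let $G_0$ be a periodic tube of slope $1$ representing $\xi$, and define
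\begin{align*}
G_{i+1}=\mu G_i\Psi.
\end{align*}
Then $G_i$ has slope $b^i$. In the rest of the proof, constants may depend on all of these data but not on $i$.

\begin{lemma}\label{tubes}
We have $\Lip G_i\le Cb^i$. There are homotopies $H_i$ from $G_iD$ to $G_{i+1}$ with $\Lip H_i\le Cb^i$.
\end{lemma}
\begin{proof}
Lemma \ref{coil} gives $\Lip G_{i+1}\le\max\{\frac b2\Lip G_i,Cb^i\}$, which proves the first claim.

Since $\mu_*\xi=\lambda^m\xi$, we have $G_0D\simeq\mu G_0\Sigma\simeq G_1$. This defines $H_0$. As $D$ commutes with $\Sigma$, there is also a fixed homotopy $J$ from $\Psi D$ to $D\Psi$. For $i\ge1$ let $H_i$ be the concatenation
\begin{align*}
G_iD=\mu G_{i-1}\Psi D\simeq\mu G_{i-1}D\Psi\simeq\mu G_i\Psi=G_{i+1}
\end{align*}
of $\mu G_{i-1}J$ and $\mu H_{i-1}(\Psi\times\mathrm{id})$. Let $L_i$ be the larger of the Lipschitz constants of $H_i$ in the space variable and in the time variable. The first half contributes at most $Cb^i$. The second half contributes at most $\max\{\frac b2L_{i-1},Cb^i\}$ in space, by Lemma \ref{coil}, and at most $2LL_{i-1}\le\frac b2L_{i-1}$ in time. Hence $L_i\le Cb^i$.
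\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Put $s_i=b^i$. We identify each $(m-1)$-dimensional face of the grid $s_i\bb Z^m$ with $[-1,1]^{m-1}$ by a translation and a dilation. We will construct multiples $r_i$ of $s_i$ and uniformly Lipschitz maps
\begin{align*}
F_i\colon\bb R^k\times[0,r_i]^m\to M
\end{align*}
with the following boundary values. On the \textit{port} $[0,s_i]^{m-1}\times\{r_i\}$ the map $F_i$ equals $jG_i(p/s_i,w)$, and on the rest of the boundary it equals $j\iota(p)$. Take $r_0=1$ and let $F_0$ be the lift of a Lipschitz filling of nonzero degree.

Given $F_i$, let $r_{i+1}$ be the least multiple of $s_{i+1}$ that is at least $\lambda(r_i+s_i)+s_i+s_{i+1}$. In the box $[0,r_{i+1}]^{m-1}\times[0,r_{i+1}-s_{i+1}]$ place an array of $\lambda^m$ copies of $[0,r_i]^m$. Align them with the grid $s_i\bb Z^m$, and keep them at distance at least $s_i$ from each other and from the boundary of the box. On each copy use $F_i$.

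The remainder $\Omega$ of the box is a union of grid cubes, connected through their faces. Join each port by a simple path of cubes in $\Omega$ to the corner face $[0,s_i]^{m-1}\times\{r_{i+1}-s_{i+1}\}$. These paths assign to each oriented face a net flux $a$ with $|a|\le\lambda^m$. Map that face to $S$ by $\Delta_a$. The total flux out of each cube of $\Omega$ is zero, so the map on its boundary has degree zero and extends over the cube. Only finitely many patterns occur up to scale. We obtain a map $\psi\colon\Omega\to S$ with $\Lip\psi\le C/s_i$, and we set
\begin{align*}
F_{i+1}(p,x)=jG_i(p/s_i,\psi(x))\quad\text{for }x\in\Omega.
\end{align*}
This agrees with the copies of $F_i$. On the face $[0,s_{i+1}]^{m-1}$ at the top of the box it equals $jG_iD(p/s_{i+1},w)$. In the remaining layer of height $s_{i+1}$, use $jH_i(p/s_{i+1},w,t)$ above this face and $j\iota(p)$ elsewhere. By Lemma \ref{tubes}, the Lipschitz constants of all new pieces are bounded independently of $i$. The domain is convex, so the $F_i$ are uniformly Lipschitz.

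We have $r_{i+1}\le\lambda r_i+Cb^i$ and $b<\lambda$, so $r_i\le C\lambda^i$. Translate the cubes so that the $i$-th one is an interior member of the array in the next. They then exhaust $\bb R^m$, and the $F_i$ define a Lipschitz map $f\colon\bb R^d\to M$. Away from the copies of $F_0$, the map factors through $Y$, so $J_f=0$ almost everywhere. The copies of $F_0$ split into unit cubes on each of which $\int J_f$ has the same nonzero value. After a reflection of $\bb R^d$ this value is positive. A ball of radius $R=Cr_i$ about the origin contains at least $r_i^k\lambda^{mi}\ge cR^d$ of these cubes. Those that meet its boundary contribute $O(R^{d-1})$. So $M$ is elliptic.
\end{proof}

The self-maps that we need come from the next lemma. The rounding in its proof is borrowed from the theory of homoclinic points of expansive algebraic actions \cite{lindschmidt}.

\begin{lemma}\label{cheap}
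Let $Z$ be a finite complex obtained from $T^k$ by wedging on $2$-spheres and attaching $3$-cells. Suppose that $\pi_2(Z)$ is annihilated by some $P\in\Lambda=\bb Z[\bb Z^k]$ with no zero on the unit torus. Then for every large integer $\nu$ there is a map $\mu\colon Z\to Z$ that is the identity on $T^k$, multiplies $\pi_2(Z)$ by $\nu$, and has $\Lip\mu\le(\log\nu)^C$.
\end{lemma}
\begin{proof}
The Fourier coefficients $u(g)$ of $1/P$ decay exponentially. Let $v(g)$ be an integer nearest to $\nu u(g)$. Then $v$ is supported in a ball of radius $C\log\nu$. The element
\begin{align*}
Q=\nu-Pv=P(\nu u-v)\in\Lambda
\end{align*}
acts on $\pi_2(Z)$ as $\nu$, and its coefficients are bounded independently of $\nu$. So $Q$ is a sum of at most $C(\log\nu)^k$ terms $\pm g$ with $|g|\le C\log\nu$.

Because of the cell structure, any $\Lambda$-homomorphism out of $\pi_2(Z)$ is realized by a map relative to $T^k$. Fix Lipschitz maps realizing $-1$ on $Z$ and the diagonal $Z\to Z\cup_{T^k}Z$. Let $Z'$ be $Z$ with a cylinder $T^k\times[0,1]$ attached along $T^k\times\{1\}$. Fix also a Lipschitz map $Z\to Z'$ that sends $T^k$ identically to $T^k\times\{0\}$ and induces the identity on $\pi_2$.

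Compose the last map with the retraction $Z'\to Z$ given on the cylinder by $(p,t)\mapsto p+tg$. Up to the sign of $g$, this realizes multiplication by $g$, with Lipschitz constant at most $C(1+|g|)$. Adding two self-maps by means of the diagonal multiplies the larger Lipschitz constant by a fixed factor. We add the terms of $Q$ along a binary tree of depth $O(\log\log\nu)$, which gives the bound.
\end{proof}

\section{Proof of Theorem \ref{dimfive}}\label{fiveproof}
Suppose first that $M$ is elliptic, and let $N$ be the cover given by Theorem \ref{mainthm}. By \cite{maninprywes} its rank $k$ is $2$, $3$ or $5$. If $k=5$, then $N$ is aspherical by \cite[2.45]{gromov}. Otherwise (ii) holds, and the next lemma completes the proof of necessity.

\begin{lemma}
If $k\in\{2,3\}$, then $N$ satisfies \textnormal{(i)}.
\end{lemma}
\begin{proof}
Use Theorem \ref{twisted} to regard all classes as elements of $\bigwedge^*\bb C^5$. Let $x_1,\dots,x_k$ be a basis of $H^1(N;\bb C)$ and put
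\begin{align*}
J_\chi=\{y\in H^3_\chi(N):x_iy=0\text{ for all }i\}.
\end{align*}
Every element of $J_\chi$ is divisible by $x_1\cdots x_k$ in the exterior algebra. For $\chi\ne1$ we have $J_\chi=H^3_\chi$, since $H^4_\chi=0$. By duality $J_1$ is the annihilator of the products $x_ix_l$, so $b_2(N)=\binom k2+\dim J_1$.

If $k=3$, then $\bigoplus_\chi J_\chi$ lies on the line spanned by $x_1x_2x_3\in J_1$. So $\dim J_1=1$ and the other $J_\chi$ vanish. If $k=2$ and $a\in H^2_{\bar\chi}$, then $ax_1x_2=0$: either $H^4_{\bar\chi}=0$, or $\chi=1$ and this class pairs trivially with $H^1$. Hence $aJ_\chi=0$, and $J_\chi=0$ for every $\chi$ by \eqref{duality}. In both cases duality gives (i).
\end{proof}

We turn to sufficiency. A homotopy torus is clearly elliptic, so let $N$ satisfy (i) and (ii). Put $m=5-k$ and $H=\pi_2(N)=H_2(\tilde N)$.

There is a map $\iota\colon T^k\to N$ inducing the identity on $\Gamma$. For $k=2$ this is immediate. For $k=3$ the only obstruction is the first Postnikov invariant in $H^3(\Gamma;H)\cong H_0(\Gamma;H)$. It is the image of $[T^3]$ in the exact sequence $H_3(N)\to H_3(T^3)\to H_0(\Gamma;H)$, so it vanishes by (ii).

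Let $\omega\in H^k(N;\bb Z)$ be the pullback of the top class of $T^k$. Let $F\in H_m(\tilde N)$ be the Poincar\'e dual of the class $[e]\in H^k_c(\tilde N)$ of Section \ref{mainproof}. The class $F$ is $\Gamma$-invariant, and $\theta(F)=\pm\langle\theta\omega,[N]\rangle$ for all $\theta\in H^m(N)$. Up to sign, the dual of $\iota_*[T^k]$ is therefore an integral class $\theta$ with $\theta(F)=1$. Put $H'=H$ if $k=2$. If $k=3$, let $H'$ be the kernel of $\theta$ on $H$, so that $H=\bb ZF\oplus H'$ as $\Lambda$-modules.

For $k=3$ we make one more normalization, after which $\theta$ is a rational class with
\begin{align}\label{normal}
\theta^2=0\quad\text{and}\quad\iota^*\theta=0.
\end{align}
By duality $H^4(N;\bb Q)=\theta\cdot H^2(T^3;\bb Q)$, so $\theta^2=\theta c$ for some $c\in H^2(T^3;\bb Q)$. Replace $\theta$ by $\theta-c/2$, which has square zero and the same values on $H$. Pass to a finite cover in which $\iota^*\theta$ is integral; this preserves (i) and the existence of $\iota$. Finally, change $\iota$ by the cocycle $-(\iota^*\theta)F\in C^2(T^3;H)$.

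\begin{lemma}\label{module}
The module $H'$ is annihilated by an element $P\in\Lambda$ with no zero on the unit torus. There is a complex $Z$ as in Lemma \ref{cheap}, with $\pi_2(Z)=H'$ and $H_3(\tilde Z)=0$, and an extension $j\colon Z\to N$ of $\iota$ inducing the inclusion on $\pi_2$. If $\sigma\in\pi_m(N)$ has Hurewicz image $F$, then $\tilde Z\vee S^m\to\tilde N$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Because of $\iota$, for every $\Lambda$-module $A$ we have
\begin{align}\label{split}
H^2(N;A)\cong H^2(\Gamma;A)\oplus\Hom_\Lambda(H,A).
\end{align}
By (i), $\Hom_\Lambda(H',\bb C_\chi)=0$ for every unitary $\chi$. So the maximal minors $P_i$ of a presentation matrix of $H'$ have no common zero on the unit torus. They annihilate $H'$, and we take $P=\sum P_i(t)P_i(t^{-1})$. In particular $H$ is a torsion module.

Recall that $H^a(\Gamma;\Lambda)=\Ext^a_\Lambda(\bb Z,\Lambda)$ is $\bb Z$ for $a=k$ and zero otherwise. By \eqref{split} and the duality $H_l(\tilde N)\cong H^{5-l}(N;\Lambda)$, the groups $H_l(\tilde N)$ vanish for $l\ge4$. Likewise $H_3(\tilde N)$ is $\bb ZF$ for $k=2$ and zero for $k=3$. So the reduced homology of $\tilde N$ is the sum of $H'$ in degree $2$ and $\bb ZF$ in degree $m$.

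Consider the spectral sequence
\begin{align*}
\Ext^a_\Lambda(\tilde H_l(\tilde N),\Lambda)\Longrightarrow H^{a+l}(N,T^k;\Lambda).
\end{align*}
By duality its limit is $\bb Z$ in degree $5$ and zero in all other degrees above $3$. The summand $\bb ZF$ contributes only one $\bb Z$, in total degree $5$. There are no differentials: for $k=3$ there is one row, and for $k=2$ the only possible target is $\Ext^4_\Lambda(H',\Lambda)$, which vanishes since $\Lambda$ has global dimension $3$. It follows that $\Ext^a_\Lambda(H',\Lambda)=0$ for all $a\ge2$. Thus $H'$ has projective dimension at most one. Finitely generated projective $\Lambda$-modules are stably free, so $H'$ has a finite free resolution of length one.

Build $Z$ with this resolution as its relative cellular chain complex. The map $j$ exists because the relations hold in $\pi_2(N)$. A class $\sigma$ exists by the Hurewicz theorem, and the last claim follows from Whitehead's theorem.
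\end{proof}

Let $Z^+=Z\vee S^m$, and extend $j$ to $Z^+$ by $\sigma$. We write $\sigma$ also for the class of this sphere in $Z^+$. The space $\tilde Z$ is a Moore space, so its rational homotopy groups are spanned by iterated Whitehead products of elements of $H'$. Moreover $\pi_3(Z)$ is Whitehead's quadratic functor of $H'$ \cite{whitehead}.

Let $T_0$ be the $(k-2)$-skeleton of $T^k$ in the standard cell structure. For a space $Y$ with a map $\iota\colon T^k\to Y$, let $\cc G(Y)$ be $\pi_{m-1}$ of the space of maps $T^k\to Y$ that agree with $\iota$ on $T_0$. Restriction to the $(k-1)$-skeleton gives a natural exact sequence
\begin{align}\label{exact}
\pi_4(Y)\to\cc G(Y)\xrightarrow{\ o\ }C^{k-1}(T^k;\pi_3(Y))\xrightarrow{\ \delta\ }C^k(T^k;\pi_3(Y)).
\end{align}
We call the image $\langle x\rangle$ of $x\in\pi_4(Y)$ a \textit{bubble}. Bubbles are central. Indeed, any class has a representative that is stationary near $T_0$, and a bubble can be supported in that neighborhood. We use additive notation, since we only compute in subgroups generated by bubbles and one other element.

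\begin{lemma}\label{filling}
There is a class $\gamma=\gamma_1+\langle x\rangle\in\cc G(Z^+)$ with a filling of nonzero degree in $N$, such that $\gamma_1$ comes from $\cc G(Z)$ and $x$ is a sum of Whitehead products of $\sigma$ and elements of $H'$, each with at least one entry from $H'$.
\end{lemma}
\begin{proof}
A class $\phi\in\pi_m(\Map(T_0,N),\iota)$ has a boundary $\partial\phi\in\cc G(N)$, which comes with a filling that restricts to $\phi$ over $T_0$. The cocycle $o(\partial\phi)$ is the obstruction to extending $\phi\cup\iota$ from the $3$-skeleton of $T^k\times S^m$ to the $4$-skeleton. It is additive in $\phi$. We first find $\phi$ that restricts to a nonzero multiple of $\sigma$ at the vertex and for which this cocycle takes values in $\pi_3(Z)$. By Lemma \ref{module}, $\pi_3(Z)$ injects into $\pi_3(N)$.

If $k=2$, take $\phi=\sigma$. The values of the cocycle are $\pm(g\sigma-\sigma)$ with $g\in\Gamma$. They lie in the kernel of the Hurewicz map, which is $\pi_3(Z)$.

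If $k=3$, then $\sigma$ is $\Gamma$-invariant, so it extends to a class $\phi$ over $T_0$. As $\Lambda$-modules,
\begin{align*}
\pi_3(N)=\pi_3(Z)\oplus[\sigma,H']\oplus\pi_3(S^2),\qquad[\sigma,H']\cong H'.
\end{align*}
By \eqref{normal}, $\theta$ is induced by a map from $N$ to the rationalized $2$-sphere. On $\pi_3(N)$ this map kills the first two summands and is injective on the third. It sends the obstruction class to the cup square of the generator of $H^2(S^2)$ in $T^3\times S^2$, because $\iota^*\theta=0$. That square is zero and $H^2(\Gamma;\bb Z)$ is torsion free, so the third component of the obstruction class vanishes. The second component lies in $H^2(\Gamma;H')$, which is killed by the nonzero integer $P(1)$. Replace $\phi$ by $P(1)\phi$. Changing $\phi$ over the $1$-cells changes the cocycle by an arbitrary coboundary, so we can move its values into $\pi_3(Z)$.

By \eqref{exact} there is $\gamma_1\in\cc G(Z)$ such that $\partial\phi=j_*\gamma_1+\langle x\rangle$ for some $x\in\pi_4(N)\cong\pi_4(\tilde Z\vee S^m)$. We regard $x$ as a class in $Z^+$. The group $\pi_4(S^m)$ is finite. So after replacing $\phi$, $\gamma_1$ and $x$ by a common multiple, $x$ has the stated form.

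It remains to compute the degree of the map $f\colon X=Z^+\cup_\gamma(T^k\times D^m)\to N$ given by the filling. A retraction $Z\to T^k$ gives a map $Z^+\to T^k\vee S^m$. This map kills $\gamma_1$, because $T^k$ is aspherical, and it kills $x$. So it extends to a map of degree one
\begin{align*}
X\to(T^k\times S^m)\vee S^m,
\end{align*}
which carries the sphere over the vertex of $T^k$ to the fiber sphere of the product. Since $P(1)\ne0$, we have $H_*(Z,T^k;\bb Q)=0$, and so this map is an isomorphism on rational cohomology. Computing in the target, $\langle f^*\theta\cdot f^*\omega,[X]\rangle$ is, up to sign, the value of $f^*\theta$ on the sphere over the vertex. That value is a nonzero multiple of $\theta(F)=1$. Hence $\deg f\ne0$.
\end{proof}

Let $\nu$ be large. Let $\mu$ be the map of Lemma \ref{cheap}, extended to $Z^+$ by the identity on $S^m$. It multiplies a Whitehead product with $i$ entries from $H'$ by $\nu^i$. So $\langle x\rangle$ is a sum of eigenvectors of $\mu_*$ with eigenvalues among $\nu,\nu^2,\nu^3$.

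The map $\mu$ multiplies $\pi_3(Z)$ by $\nu^2$. By \eqref{exact},
\begin{align*}
\mu_*\gamma_1=\nu^2\gamma_1+\langle y\rangle
\end{align*}
for some $y\in\pi_4(Z)$, and $\mu_*y=\nu^3y$ modulo torsion. Therefore $(\nu^3-\nu^2)\gamma_1-\langle y\rangle$ is an eigenvector with eigenvalue $\nu^2$, modulo torsion. It follows that some nonzero multiple of $\gamma$ can be written as
\begin{align*}
\xi_1+\xi_2+\xi_3,\qquad\mu_*\xi_i=\nu^i\xi_i,
\end{align*}
where $\xi_1$ and $\xi_3$ are bubbles.

Let $Y$ be the union of three copies of $Z^+$ along $T^k$, mapped to $N$ by $j$ on each copy. It has dimension $3$. Let $\xi$ be the sum of the classes $\xi_i$, with $\xi_i$ placed in the $i$-th copy. By Lemma \ref{filling}, $\xi$ has a filling of nonzero degree. Define $\mu_Y\colon Y\to Y$ to be the iterate $\mu^{6m/i}$ on the $i$-th copy. Then
\begin{align*}
(\mu_Y)_*\xi=(\nu^6)^m\xi\quad\text{and}\quad\Lip\mu_Y\le(\log\nu)^C,
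\end{align*}
where $C$ does not depend on $\nu$. For large $\nu$, Proposition \ref{criterion} applies with $\lambda=\nu^6$. So $N$ is elliptic, and hence so is $M$. This completes the proof of Theorem \ref{dimfive}.\qed

\end{document}
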